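\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Monotonicity of the pressure and non-existence of strong equilibria in mean field games with hard congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
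\noindent
We study Santambrogio's non-variational mean field game, in which the constraint $n\le1$ acts on the agents through a pressure gradient. We prove that every equilibrium of the deterministic game satisfies $\partial_tp\ge\frac12|\nabla p|^2$. This holds in every dimension, for arbitrary initial densities, and with no regularity beyond finite energy. Jams therefore never dissolve, and the pressure obeys bounds that are independent of the data. We deduce that all agents receive the payoff of the worst place in the optimal allocation, up to an error of order $1/T$. We also deduce that, beyond an explicit time horizon, the game has no equilibrium in the pointwise sense of optimal control. The monotonicity and the upper bound on the payoff persist in the small-noise limit of the game with active motion.
\end{abstract}

\noindent\textit{Keywords and phrases.} Mean field games, hard congestion, pressure estimates, optimal transport, vanishing viscosity.

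\section{Introduction}

We consider a crowd of density $n=n(t,x)$ on the torus $\T^d=\R^d/\mathbb Z^d$, governed for $0<t<T$ by
\begin{equation}\label{MFG}
\begin{cases}
\partial_t\varphi+\nu\Delta\varphi+\frac12|\nabla\varphi|^2-\nabla\varphi\cdot\nabla p=0, & \varphi(T)=\Phi,\\[0.3em]
\partial_tn-\nu\Delta n+\nabla\cdot\big(n(\nabla\varphi-\nabla p)\big)=0, & n(0)=n_0,\\[0.3em]
0\le n\le1,\qquad p\ge0,\qquad p(1-n)=0.
\end{cases}
\end{equation}
An agent who makes the effort $\alpha$ moves with velocity $\alpha-\nabla p$, perturbed by a Brownian motion of diffusivity $\nu\ge0$. The agent maximises the expectation of
\[
\Phi(y(T))-\frac12\int_0^T|\alpha|^2\,dt,
\]
and $\varphi$ is the value function. The pressure $p$ prevents the density from exceeding $1$. We treat the deterministic game, $\nu=0$, and the game with active motion, $\nu>0$, as $\nu\to0$.

The system contains no evolution equation for $p$, and the energy only gives $p\in L^2_tH^1_x$. Our aim is to show that, for $\nu=0$, optimal behaviour of the agents forces the inequality
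\begin{equation}\label{mono}
\partial_tp\ \ge\ \tfrac12|\nabla p|^2,
\end{equation}
and to draw its consequences for the outcome and the solvability of the game.

\subsection{Literature review and motivations}

\paragraph{Motivations -- crowds with and without strategy.}
For a prescribed desired velocity, the last two lines of \eqref{MFG} form the model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}; see \cite{MS} for the version with diffusion and \cite{DM} for uniqueness. The strategic model was proposed for $\nu=0$ by Santambrogio \cite{San12}. He gave a formal example in which nobody moves, and left existence and uniqueness open. He also asked whether equilibria solve a variational problem, and related this to the question whether
\begin{equation}\label{price}
-\partial_tp+\tfrac12|\nabla p|^2
\end{equation}
is non-negative in the saturated region.

\paragraph{Estimates on the pressure.}
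In porous medium and Hele-Shaw flows, one-sided bounds on $\partial_tp$ come from the Aronson--B\'enilan estimate \cite{AB,PQV}. David, Santambrogio and Schmidtchen \cite{DSS} proved $L^4$-bounds on $\nabla p$ under weak assumptions on the drift, with \eqref{MFG} as their motivation. Their estimates require two space derivatives of the potential in $L^2$, which the energy of \eqref{MFG} does not provide. We know of no published estimate beyond the energy that holds for all solutions of \eqref{MFG}.

\paragraph{The variational model.}
Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS} studied a different game, in which the constraint generates a non-negative toll rather than a drift. Lavenant and Santambrogio \cite{LS} obtained $H^1$- and $L^\infty$-bounds on this toll. They discretise time and use the Monge--Amp\`ere equation to show that the total price is subharmonic where the constraint is active. Theirs is the closest earlier argument to ours, and we borrow this computation in Step~2 of Proposition~\ref{prop:dec}.

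\subsection{Our contribution and summary of the strategy}

\paragraph{Goals of the paper.}
We prove \eqref{mono} for every equilibrium. Thus \eqref{price} always has the sign opposite to the one sought in \cite{San12}. Three consequences follow. First, saturation under positive pressure is irreversible, and $p\le d/(8(T-t))$ whatever the data. Second, the payoffs and the final density are determined up to $O(1/T)$, with no appeal to uniqueness. Third, the existence problem has a negative answer for long horizons when the agents' control problem is understood pointwise. This covers continuous drifts $\nabla p$, and bounded drifts with Filippov trajectories.

We do not prove that weak equilibria exist for general data, nor that small-noise limits are themselves equilibria.

\paragraph{Summary of the strategy.}
Expanding the effort $\frac12|\dot y+\nabla p|^2$ shows that \eqref{price} acts as a running price, charged only where $n=1$. If this price were positive somewhere, the agents would gain by leaving that region slightly emptier, unless doing so cost too much kinetic energy. Our main tool shows that it never does. Any moving crowd can be decompressed by a prescribed amount $\eps\zeta(t,x)$, at a kinetic cost of at most $O(\eps^2)$. We construct the decompressed crowd through a time-discrete problem with two obstacles, and we prove that the multiplier of the upper obstacle is $O(\eps)$. This construction does not involve $p$, which is why no regularity of the equilibrium is needed.

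\subsection{Outline}
Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:dec} contains the decompression estimate. The deterministic game is treated in Section~\ref{sec:det}, and active motion in Section~\ref{sec:noise}.

\section{Assumptions and main results}\label{sec:main}

Throughout the paper,
\[
\Phi\in C(\T^d),\qquad 0\le n_0\le1,\qquad M:=\int_{\T^d}n_0\in(0,1).
\]
We write $\int$ for integrals over $\T^d$ and $\iint$ for integrals over $(0,T)\times\T^d$. The squared diameter of $\T^d$ is $d/4$. Let $\ell$ be the level with $|\{\Phi>\ell\}|\le M\le|\{\Phi\ge\ell\}|$. It is the payoff of the worst occupied place when the crowd fills the best places at density $1$. Since $\Phi$ is continuous and $\T^d$ is connected,
\begin{equation}\label{level}
|\{\Phi>\lambda\}|>M\quad\text{for }\lambda<\ell,\qquad |\{\Phi\ge\lambda\}|<M\quad\text{for }\lambda>\ell .
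\end{equation}

A \emph{$\nu$-flow} is a pair $(\mu,w)$, with $\mu\ge0$ bounded and weakly continuous on $[0,T]$, such that
\[
\partial_t\mu+\nabla\cdot(\mu w)=\nu\Delta\mu,\qquad \A(\mu,w):=\frac12\iint\mu|w|^2<\infty .
\]
A \emph{flow} is a $0$-flow. Given $p$, the total payoff of $(\mu,w)$ is
\[
\U_p(\mu,w):=\int\Phi\mu_T-\frac12\iint\mu\,|w+\nabla p|^2 .
\]

\begin{definition}\label{def:eq}
A triple $(n,v,p)$ is \emph{admissible} if $(n,v)$ is a $\nu$-flow starting from $n_0$, $n\le1$, $p\in L^2(0,T;H^1)$, $p\ge0$ and $p(1-n)=0$. It is an \emph{equilibrium} if, in addition, $(n,v)$ maximises $\U_p$ among the $\nu$-flows starting from $n_0$.

A \emph{weak solution} of \eqref{MFG} is a triple $(n,\varphi,p)$ such that $(n,\nabla\varphi-\nabla p,p)$ is admissible, $\varphi\in L^2(0,T;H^1)\cap C([0,T];L^1)$, $\varphi(T)=\Phi$, and the first equation holds in distributions.
\end{definition}

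Every weak solution gives an equilibrium (Lemma~\ref{lem:dual}). The notion of equilibrium is deliberately weak. In the spirit of \cite{AF,CMS}, only deviations with bounded density are tested, and no value function is required.

\subsection{The deterministic game}
In this subsection $\nu=0$.

\begin{theorem}[Monotonicity of the pressure]\label{thm:mono}
Every equilibrium satisfies \eqref{mono} in the sense of distributions on $(0,T)\times\T^d$.
\end{theorem}

\begin{corollary}[Irreversibility and universal bounds]\label{cor:bounds}
Let $(n,v,p)$ be an equilibrium.
\begin{enumerate}
\item[(i)] The pressure has a lower semicontinuous representative such that
\begin{equation}\label{HL}
p(s,x)\le p(t,y)+\frac{\dist(x,y)^2}{2(t-s)},\qquad 0<s<t<T,\quad x,y\in\T^d .
\end{equation}
The jams $J(t):=\{p(t,\cdot)>0\}$ are open and increase with $t$. Moreover, $n_t=1$ a.e.\ on $J(s)$ whenever $s\le t\le T$.
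\item[(ii)] For $0<t<T$,
\begin{equation}\label{univ}
p(t,\cdot)\le\frac{d}{8(T-t)},\qquad \int_0^t\!\!\int|\nabla p|^2\le\frac{Md}{4(T-t)} .
\end{equation}
\item[(iii)] The kinetic energy $\frac12\int n|v|^2$ is non-increasing in time, and $\A(n,v)\le Md/T$.
\end{enumerate}
\end{corollary}

To describe individual payoffs, let $\eta$ be any measure on curves that has time marginals $n_t$ and is concentrated on integral curves of $v$; see (T3) below. The agent following the curve $\gamma$ receives
\[
\J(\gamma):=\Phi(\gamma(T))-\frac12\int_0^T|v+\nabla p|^2(t,\gamma(t))\,dt .
\]

\begin{theorem}[Outcome of the game]\label{thm:out}
For every equilibrium,
\begin{equation}\label{payoff}
\ell-\frac d{8T}\le\J(\gamma)\le\ell+\frac d{2T}\qquad\text{for $\eta$-a.e.\ }\gamma .
\end{equation}
Moreover, $n_T=1$ a.e.\ on $\{\Phi>\ell+\frac{5d}{8T}\}$, $n_T=0$ a.e.\ on $\{\Phi<\ell-\frac d{8T}\}$, and
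\begin{equation}\label{diss}
\Big|\frac12\iint|\nabla p|^2-\int(\Phi-\ell)_+\Big|\le\frac{3Md}{T}.
\end{equation}
\end{theorem}

For large $T$, the crowd therefore reaches the best allocation, but spends the whole surplus $\int(\Phi-\ell)_+$ on pushing.

We now turn to the pointwise control problem. Let $\omega_\delta$ be a standard even mollifier in $x$, put $p_\delta=p*\omega_\delta$, and define
\[
V_\delta(x):=\sup\Big\{\Phi(y(T))-\frac12\int_0^T|\dot y+\nabla p_\delta(t,y)|^2dt\ :\ y(0)=x\Big\}.
\]
If $\nabla p\in L^2(0,T;L^\infty)$, no smoothing is needed. Let $K_r(t,x)$ be the closed convex hull of the essential range of $\nabla p(t,\cdot)$ on $B_r(x)$, and let $K=\bigcap_{r>0}K_r$ be the Filippov set \cite{Fil}. Define
\[
V(x):=\sup\Big\{\Phi(y(T))-\frac12\int_0^T|\alpha|^2dt\ :\ y(0)=x,\ \ \alpha-\dot y\in K(t,y)\text{ a.e.}\Big\}.
\]
When $\nabla p$ is continuous in $x$, this is the usual value for the dynamics $\dot y=\alpha-\nabla p(t,y)$. A \emph{strong equilibrium} is an admissible triple with $\nabla p\in L^2(0,T;L^\infty)$ and $\U_p(n,v)\ge\int Vn_0$. This condition holds whenever almost every agent follows an optimal trajectory.

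\begin{theorem}[Non-existence]\label{thm:non}
Assume that $|\{\Phi=\max\Phi\}|<M$, so that $\ell<\max\Phi$, and that
\[
T>\frac{d}{\max\Phi-\ell}.
\]
\begin{enumerate}
\item[(i)] For every equilibrium, every $\delta>0$ and $\eta$-a.e.\ $\gamma$,
\[
V_\delta(\gamma(0))-\J(\gamma)\ge\max\Phi-\ell-d/T>0 .
\]
\item[(ii)] There is no strong equilibrium.
\item[(iii)] System \eqref{MFG} has no weak solution with $\varphi$ Lipschitz and $\nabla p$ continuous on $[0,T]\times\T^d$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
The example of \cite{San12} is an equilibrium in the sense of Definition~\ref{def:eq}. Take $\Phi$ Lipschitz, $n=n_0=\mathbf 1_{\{\Phi>\ell\}}$, $v=0$, and
\[
p(t,x)=\min_y\Big\{(\Phi(y)-\ell)_++\frac{\dist(x,y)^2}{2(T-t)}\Big\}.
\]
Then $p$ is Lipschitz, $p(1-n)=0$, and equality holds in \eqref{mono}. For every flow starting from $n_0$,
\[
\U_p(\mu,w)=\int\min(\Phi,\ell)\mu_T-\A(\mu,w)+\int p(0)n_0,
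\]
which is maximal at $(n_0,0)$. Taking $\{\Phi\le\ell\}$ to be a small ball and $\Phi$ steep shows that the constant $d/8$ in \eqref{univ} is optimal. The example also shows that weak equilibria can exist when strong ones do not. In other control problems with discontinuous dynamics, too, the value depends on which trajectories along the discontinuities are allowed \cite{BBC}.
\end{remark}

\subsection{Including active motion}
We consider weak solutions with $\min\Phi\le\varphi\le\max\Phi$. A value function satisfies these bounds, since an agent may choose to make no effort.

\begin{theorem}[Small-noise limit]\label{thm:noise}
Let $(n^\nu,\varphi^\nu,p^\nu)$ be such solutions for a sequence $\nu\to0$, and put $v^\nu=\nabla\varphi^\nu-\nabla p^\nu$. Along a subsequence,
\[
n^\nu\to n\ \text{ in }C([0,T];H^{-1}),\qquad n^\nu v^\nu\rightharpoonup nv\ \text{ in }L^2,\qquad p^\nu\rightharpoonup p\ \text{ in }L^2(0,T;H^1),
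\]
and $|\nabla p^\nu|^2$ converges weakly to a measure $\mathfrak m$. The triple $(n,v,p)$ is admissible for $\nu=0$, we have $\A(n^\nu,v^\nu)\to\A(n,v)$, and
\begin{equation}\label{monom}
\partial_tp\ge\tfrac12\mathfrak m\ge\tfrac12|\nabla p|^2\qquad\text{in }(0,T)\times\T^d .
\end{equation}
Parts (i) and (ii) of Corollary~\ref{cor:bounds} hold for $(n,p)$, and
\begin{equation}\label{paynu}
\limsup_{\nu\to0}\frac1M\int\varphi^\nu(0)\,n_0\le\ell+\frac d{2T}.
\end{equation}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use three standard facts about bounded densities $\mu,\mu'$ of equal mass on $\T^d$. See \cite{CE,CEMS,San15} for the first two and \cite[Theorem 8.2.1]{AGS} for the third.

\begin{enumerate}
\item[(T1)] For $h>0$, $W_2^2(\mu,\mu')/(2h)$ is the maximum of $\int a\mu+\int b\mu'$ over the pairs with $a(x)+b(y)\le\dist(x,y)^2/(2h)$. Taking $c$-transforms increases any such pair to one that is semiconcave and has Lipschitz constant at most $\sqrt d/(2h)$. For an optimal pair of this kind, the map $S=\mathrm{id}-h\nabla a$ is the optimal transport from $\mu$ to $\mu'$, and $W_2^2(\mu,\mu')=h^2\int\mu|\nabla a|^2$. Furthermore,
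\[
\mu=(\mu'\circ S)\det(I-hD^2a)\qquad\mu\text{-a.e.},
\]
where $D^2a\le I/h$ is the pointwise Hessian. The same statements hold for $b$, with the roles of $\mu$ and $\mu'$ exchanged.

\item[(T2)] The least action of a flow joining $\mu$ to $\mu'$ in time $h$ is $W_2^2(\mu,\mu')/(2h)$, which is at most $\frac d{8h}\int\mu$. It is attained by the geodesic, whose density is bounded by $\max(\|\mu\|_\infty,\|\mu'\|_\infty)$. The action is convex and weakly lower semicontinuous in $(\mu,\mu w)$.

\item[(T3)] For every flow $(\mu,w)$ there is a measure on absolutely continuous curves that has time marginals $\mu_t$ and is concentrated on solutions of $\dot\gamma=w(t,\gamma)$.
\end{enumerate}

\begin{lemma}\label{lem:dual}
Let $G\in L^2(0,T;H^1)\cap C([0,T];L^1)$ satisfy $\partial_tG+\nu\Delta G=g\in L^1$. Then, for every $\nu$-flow and all $s<t$,
\begin{equation}\label{dual}
\int G(t)\mu_t-\int G(s)\mu_s=\int_s^t\!\!\int\mu\,(g+w\cdot\nabla G).
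\end{equation}
Consequently, a weak solution gives an equilibrium, with total payoff $\int\varphi(0)n_0$.
\end{lemma}

\begin{proof}
Test the equation for $G$ with $\mu*\omega_\delta$, which is smooth in $x$ and $H^1$ in $t$. As $\delta\to0$, we have $\mu*\omega_\delta\to\mu$ boundedly a.e., and $(\mu w)*\omega_\delta\to\mu w$ in $L^2$. This gives \eqref{dual}. For $G=\varphi$ and $\mu_0=n_0$, the identity reads
\[
\U_p(\mu,w)=\int\varphi(0)n_0-\frac12\iint\mu|w+\nabla p-\nabla\varphi|^2 .\qedhere
\]
\end{proof}

The following orthogonality property is known; see \cite{San12,DM}.

\begin{lemma}\label{lem:orth}
Let $\sigma\le1$ be bounded, with $\sigma\in H^1(0,T;H^{-1})$. Let $p\in L^2(0,T;H^1)$ satisfy $p\ge0$ and $p(1-\sigma)=0$. Then $\langle\partial_t\sigma,p\rangle=0$ for a.e.\ $t$. In particular, every admissible triple satisfies, for a.e.\ $t$,
\begin{equation}\label{orth}
\int nv\cdot\nabla p=0,\qquad \int n|v+\nabla p|^2=\int n|v|^2+\int|\nabla p|^2 .
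\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t$, the curve $s\mapsto\sigma_s\in H^{-1}$ is differentiable at $t$, and $s\mapsto\int p(t)\sigma_s$ is maximal at $s=t$. This proves the first claim, which we apply with $\sigma=n$. If $\nu>0$, then $n\in L^2(0,T;H^1)$ by the energy estimate for the heat equation. The diffusion term does not contribute, because $\nabla n=0$ a.e.\ on $\{n=1\}$ and $\nabla p=0$ a.e.\ on $\{n<1\}$. The latter fact also gives $n|\nabla p|^2=|\nabla p|^2$.
\end{proof}

\begin{lemma}\label{lem:HL}
Let $u\in L^2(0,T;H^1)$ satisfy $\partial_tu\ge\frac12|\nabla u|^2$. Then $u$ has a lower semicontinuous representative that satisfies \eqref{HL} everywhere.
\end{lemma}

\begin{proof}
By convexity, the space-time mollifications of $u$ satisfy the same differential inequality. Their derivative along a curve $y(t)$ is therefore at least $-\frac12|\dot y|^2$. Integrating along segments and passing to the limit, we obtain \eqref{HL} for pairs of Lebesgue points. Set
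\[
\hat u(t,x):=\sup\Big\{u(s,y)-\frac{\dist(x,y)^2}{2(t-s)}\ :\ (s,y)\text{ a Lebesgue point},\ s<t\Big\}.
\]
This function is lower semicontinuous, and it satisfies \eqref{HL} by the triangle inequality. At a Lebesgue point $(t,x)$ we have $\hat u\le u$. For the reverse inequality, note that the cone $\{\dist(x,y)\le t-s\}$ has positive density at $(t,x)$. It thus contains Lebesgue points tending to $(t,x)$ along which $u\to u(t,x)$.
\end{proof}

\section{Decompressing a crowd}\label{sec:dec}

\begin{proposition}\label{prop:dec}
Let $(n,v)$ be a flow of mass $M<1$ with $n\le1$, and let $0\le\zeta\in C_c^\infty((0,T)\times\T^d)$. There are $C,\eps_0>0$, depending only on $\zeta,d,M,T$, with the following property. For $0<\eps<\eps_0$ there is a flow $(\mu,w)$ with $\mu_0=n_0$ and $\mu_T=n_T$ such that
\begin{equation}\label{dec}
n-\eps\zeta\le\mu\le1-\eps\zeta,\qquad \A(\mu,w)\le\A(n,v)+C\eps^2\big(1+\A(n,v)\big).
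\end{equation}
\end{proposition}

\begin{proof}
Take $\eps$ so small that $\eps\zeta\le(1-M)/2$. Let $h=T/N$ and $t_k=kh$, and write $n_k=n(t_k)$ and $\zeta_k=\zeta(t_k)$. All constants below are independent of $h$ and $\eps$. Define
\[
c_k=1-\eps\zeta_k,\qquad l_k=(n_k-\eps\zeta_k)_+,\qquad
\mathcal C_k=\Big\{\rho:\ l_k\le\rho\le c_k,\ \int\rho=M\Big\}.
\]
Since $l_k\le c_k$ and $\int l_k\le M<\int c_k$, these sets are non-empty. They are convex and weakly compact, and $\mathcal C_0=\{n_0\}$, $\mathcal C_N=\{n_T\}$. On their product we minimise
\[
\A_h(\rho):=\sum_{k=0}^{N-1}\frac{W_2^2(\rho_k,\rho_{k+1})}{2h}.
\]

\emph{Step 1: multipliers.}
By (T1), $\A_h(\rho)$ is the maximum of the bilinear expression
\[
L(\rho;a,b)=\sum_{k=0}^{N-1}\Big(\int a_k\rho_k+\int b_k\rho_{k+1}\Big)
\]
over a convex compact set of uniformly bounded and uniformly Lipschitz pairs. The minimax theorem \cite{Sion} yields a saddle point $(\mu;a,b)$. Replacing the pairs $(a_k,b_k)$ by their $c$-transforms can only increase $L(\cdot\,;a,b)$, and it preserves the value $L(\mu;a,b)=\A_h(\mu)$. We may therefore assume that these pairs are semiconcave and optimal for $(\mu_k,\mu_{k+1})$, and that $\mu$ minimises $L(\cdot\,;a,b)$.

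For $0<k<N$, the density $\mu_k$ then minimises $\int(a_k+b_{k-1})\rho$ over $\mathcal C_k$. Let $\lambda_k$ be the essential infimum of $a_k+b_{k-1}$ on $\{\mu_k<c_k\}$, a set of positive measure, and put
\[
q_k:=\lambda_k-a_k-b_{k-1}.
\]
Then, almost everywhere,
\begin{equation}\label{bath}
\mu_k=c_k\ \text{ on }U_k:=\{q_k>0\},\qquad \mu_k=l_k\ \text{ on }\{q_k<0\}.
\end{equation}
The first statement is the definition of $\lambda_k$. If the second failed, we could lower the integral by moving mass from $\{q_k<0\}$ to a part of $\{\mu_k<c_k\}$ where $q_k$ is close to $0$.

By \eqref{bath}, $n_k-\mu_k\le\eps\zeta_k$ on $U_k$ and $n_k-\mu_k\ge0$ on $\{q_k<0\}$. Also $L(n;a,b)\le\A_h(n)\le\A(n,v)$, by (T1) and (T2). Since $n_k$ and $\mu_k$ have the same mass, we obtain
\begin{equation}\label{gap}
\A_h(\mu)=L(n;a,b)+\sum_{k=1}^{N-1}\int q_k(n_k-\mu_k)\le\A(n,v)+C\eps\sum_{k=1}^{N-1}\int q_k^+ .
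\end{equation}

\emph{Step 2: $q_k$ is almost subharmonic in $U_k$.}
Put $u=\log(1-\eps\zeta)$, so that $\|u\|_{C^2}\le C\eps$. The optimal maps from $\mu_k$ to $\mu_{k+1}$ and to $\mu_{k-1}$ are
\[
S^+=\mathrm{id}-h\nabla a_k,\qquad S^-=\mathrm{id}-h\nabla b_{k-1}.
\]
We use (T1), the inequality $\log\det B\le\operatorname{tr}(B-I)$ for positive matrices, and the bounds $\mu_{k\pm1}\le c_{k\pm1}$. As $\mu_k=c_k>0$ on $U_k$, for a.e.\ $x\in U_k$ we get
\begin{align*}
-h\Delta a_k(x)&\ge u(t_k,x)-u(t_{k+1},S^+(x)),\\
-h\Delta b_{k-1}(x)&\ge u(t_k,x)-u(t_{k-1},S^-(x)).
\end{align*}
Add these inequalities and expand $u$ to second order at $(t_k,x)$. The terms containing $\partial_tu$ cancel, and the remaining first-order terms sum to $-h\nabla u\cdot\nabla q_k$. Hence, a.e.\ in $U_k$,
\begin{equation}\label{sub}
\Delta q_k\ge-f_k,\qquad f_k:=C\eps\big(|\nabla q_k|+he_k\big),\qquad e_k:=1+|\nabla a_k|^2+|\nabla b_{k-1}|^2 .
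\end{equation}
Since $q_k$ is semiconvex, its distributional Laplacian is a measure with non-negative singular part. So \eqref{sub} holds in the sense of measures on the open set $U_k$.

\emph{Step 3: the multiplier of the upper obstacle is small.}
Test \eqref{sub} with $\psi\min(q_k^+/\delta,1)$, where $\psi\ge0$ is smooth, and let $\delta\to0$. This gives
\[
\Delta q_k^+\ge-f_k\mathbf 1_{U_k}\qquad\text{on all of }\T^d .
\]
Thus $\Delta q_k^+$ is a measure of zero mean, and its total variation is at most $2\int_{U_k}f_k$. The Green function of the torus has integrable gradient, so
\[
\int|\nabla q_k^+|\le C\int_{U_k}f_k\le C\eps\int|\nabla q_k^+|+C\eps h\int_{U_k}e_k .
\]
For small $\eps$ the first term on the right is absorbed.

On $U_k$ we have $\mu_k\ge(1+M)/2$, whence $|U_k|\le2M/(1+M)<1$. The Poincar\'e inequality therefore gives $\int q_k^+\le C\int|\nabla q_k^+|$. The same lower bound on $\mu_k$ and (T1) give
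\[
\int_{U_k}e_k\le1+\frac2{h^2}\Big(W_2^2(\mu_k,\mu_{k+1})+W_2^2(\mu_k,\mu_{k-1})\Big).
\]
Summing over $k$, we find
\[
\sum_{k=1}^{N-1}\int q_k^+\le C\eps\big(1+\A_h(\mu)\big).
\]
We insert this in \eqref{gap} and absorb once more, to obtain
\[
\A_h(\mu)\le\A(n,v)+C\eps^2\big(1+\A(n,v)\big).
\]

\emph{Step 4: the limit $h\to0$.}
Join consecutive $\mu_k$ by geodesics. The resulting flows have action $\A_h(\mu)$, so they are uniformly H\"older continuous in time for $W_2$. A subsequence converges to a flow $(\mu,w)$ with the required endpoints, and the bound on its action follows from (T2). Given $t$, choose $k=k(h)$ with $t_k\to t$. Then $\mu_k\rightharpoonup\mu_t$ and $n_k\rightharpoonup n_t$, so the inequalities $n_k-\eps\zeta_k\le\mu_k\le1-\eps\zeta_k$ pass to the limit.
\end{proof}

\section{The deterministic game}\label{sec:det}

\subsection{Proof of Theorem~\ref{thm:mono}}
Fix $0\le\zeta\in C_c^\infty((0,T)\times\T^d)$, and let $(\mu,w)$ be given by Proposition~\ref{prop:dec}. On $\{p>0\}$ we have $n=1$, so the two obstacles in \eqref{dec} coincide and $\mu=1-\eps\zeta$. Lemma~\ref{lem:orth}, applied to $\sigma=\mu+\eps\zeta$, gives
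\begin{equation}\label{cross}
\iint\mu w\cdot\nabla p=-\eps\iint p\,\partial_t\zeta .
\end{equation}
Since $\nabla p=0$ a.e.\ on $\{p=0\}$, we also have $\mu|\nabla p|^2=(1-\eps\zeta)|\nabla p|^2$. The two flows have the same final density. By \eqref{orth}, the inequality $\U_p(\mu,w)\le\U_p(n,v)$ therefore reads
\[
\A(n,v)+\frac12\iint|\nabla p|^2\le\A(\mu,w)-\eps\iint p\,\partial_t\zeta+\frac12\iint(1-\eps\zeta)|\nabla p|^2 .
\]
By \eqref{dec},
\[
\iint\Big(p\,\partial_t\zeta+\frac12\zeta|\nabla p|^2\Big)\le C\eps\big(1+\A(n,v)\big).
\]
Letting $\eps\to0$ proves \eqref{mono}. \qed

\begin{remark}
Suppose that the agents also collect a bounded running reward $W(t,x)$. Then $\int W(n_t-\mu_t)\le\eps\osc_xW(t,\cdot)\int\zeta(t,\cdot)$, and the same proof gives $\partial_tp\ge\frac12|\nabla p|^2-\osc_xW(t,\cdot)$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:bounds}}
Lemma~\ref{lem:HL} gives \eqref{HL}, and the representative constructed there is non-negative. Taking $x=y$ shows that $J(t)$ increases. Thus $n=1$ a.e.\ on $(s,T)\times J(s)$, and weak continuity in time completes the proof of (i).

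In particular $|J(t)|\le M<1$, so $p(t,\cdot)$ vanishes somewhere. Choosing such a point $y$ in \eqref{HL} and letting $t\to T$ gives the first bound in \eqref{univ}. The remaining estimates use the following bound on the cost of a deviation.

\begin{lemma}\label{lem:dev}
For every flow $(\mu,w)$ on $[0,\tau]$, with $\tau<T$,
\[
\frac12\int_0^\tau\!\!\int\mu|w+\nabla p|^2\le\frac12\int_0^\tau\!\!\int\mu|w|^2+\int p(\tau)\mu_\tau .
\]
\end{lemma}

\begin{proof}
Test \eqref{mono} with $\theta(t)\,\mu*\omega_\delta$, where the cut-off $\theta$ increases to $\mathbf 1_{(0,\tau)}$. Since $0\le p(t)\le p(\tau)$ for $t<\tau$, we get
\[
\int_0^\tau\!\!\int\Big(\frac12(\mu*\omega_\delta)|\nabla p|^2+\big((\mu w)*\omega_\delta\big)\cdot\nabla p\Big)\le\int p(\tau)\,(\mu_\tau*\omega_\delta).
\]
Let $\delta\to0$ and expand the square.
\end{proof}

Taking $\mu\equiv1$ and $w=0$, and using $|J(\tau)|\le M$, gives the second bound in \eqref{univ}. Parts (i) and (ii) have used only admissibility and \eqref{mono}. Combining Lemma~\ref{lem:dev} with (T2) and \eqref{univ}, we also see that every geodesic of mass $m$ on $[0,T/2]$ satisfies
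\begin{equation}\label{half}
\frac12\int_0^{T/2}\!\!\int\mu|w+\nabla p|^2\le\frac{md}{4T}+\frac{md}{4T}=\frac{md}{2T}.
\end{equation}

To prove (iii), let $E(t)=\frac12\int n|v|^2$. For $0\le\theta\in C_c^\infty(0,T)$ and small $\eps$, set
\[
s(t)=t+\eps\theta(t),\qquad \mu_t=n_{s(t)},\qquad w_t=s'(t)\,v_{s(t)} .
\]
Since $s(t)\ge t$, part (i) gives $\mu=1$ on $\{p>0\}$. So \eqref{orth} holds for both flows, and optimality yields
\[
0\le\A(\mu,w)-\A(n,v)=\eps\int_0^T\theta'(s^{-1}(t))E(t)\,dt .
\]
Dividing by $\eps$ and letting $\eps\to0$ shows that $E$ is non-increasing.

Finally, replace $n$ on $[0,T/2]$ by the geodesic from $n_0$ to $n_{T/2}$. Optimality, \eqref{orth} and \eqref{half} give $\int_0^{T/2}E\le Md/(2T)$. As $E$ is non-increasing, $\A(n,v)\le Md/T$. \qed

\subsection{Proof of Theorem~\ref{thm:out}}
Let $B$ be a Borel set of curves with $\eta(B)>0$, and let $n^B_t\le n_t$ be the time marginals of $\eta$ restricted to $B$. Then $(n^B,v)$ is a flow with payoff $\int_B\J\,d\eta$. If $(\mu,w)$ is any flow with $\mu_0=n_0^B$, then
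\begin{equation}\label{exch}
\U_p(\mu,w)\le\int_B\J\,d\eta .
\end{equation}
Indeed, adding the density and flux of $(\mu,w)$ to those of $(n-n^B,v)$ gives a flow starting from $n_0$. By convexity its payoff is at least the sum of the two payoffs, and by optimality it is at most $\int\J\,d\eta$.

\emph{Lower bound.}
Suppose that $Z=\{n_T<1\}\cap\{\Phi>\lambda\}$ has positive measure. By Corollary~\ref{cor:bounds}(i), $p(t,\cdot)=0$ a.e.\ on $Z$ for every $t<T$. Move $n_0^B$ along a geodesic, during $[0,\tau]$, to a uniform density on $Z$, and then let it rest. Resting costs nothing, since $\nabla p=0$ a.e.\ on $Z$. By Lemma~\ref{lem:dev}, the payoff is at least $\eta(B)(\lambda-d/(8\tau))$. We let $\tau\to T$ in \eqref{exch}. Since $B$ is arbitrary,
\begin{equation}\label{low}
\J\ge\lambda-\frac d{8T}\qquad\eta\text{-a.e.}
\end{equation}
By \eqref{level}, every $\lambda<\ell$ is eligible. This proves the lower bound in \eqref{payoff}.

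\emph{Upper bound.}
Let $B'$ be another set with $\eta(B')>0$, and put $\kappa=\eta(B)/\eta(B')$. Move $n_0^B$ to $\kappa n^{B'}_{T/2}$ along a geodesic during $[0,T/2]$, and then follow $(\kappa n^{B'},v)$. From \eqref{half} and \eqref{exch},
\[
\frac1{\eta(B')}\int_{B'}\J\,d\eta-\frac d{2T}\le\frac1{\eta(B)}\int_B\J\,d\eta .
\]
For $\lambda>\ell$, the set $B=\{\gamma:\Phi(\gamma(T))<\lambda\}$ has positive measure by \eqref{level}, and $\J\le\lambda$ on it. Since $B'$ is arbitrary, the upper bound in \eqref{payoff} follows.

\emph{Final density and dissipation.}
We have $\Phi(\gamma(T))\ge\J(\gamma)$, so $n_T=0$ a.e.\ on $\{\Phi<\ell-d/(8T)\}$. Comparing \eqref{low} with the upper bound shows that $Z$ is null when $\lambda>\ell+5d/(8T)$. This proves the statements on $n_T$. As $|\{\Phi>\ell\}|\le M$, they imply
\[
0\le\int(\Phi-\ell)_+-\int(\Phi-\ell)n_T\le\frac{3Md}{4T}.
\]
By \eqref{orth},
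\[
\frac12\iint|\nabla p|^2=\int(\Phi-\ell)n_T-\int(\J-\ell)\,d\eta-\A(n,v).
\]
Now \eqref{diss} follows from \eqref{payoff} and Corollary~\ref{cor:bounds}(iii). \qed

\subsection{Proof of Theorem~\ref{thm:non}}

\emph{Part (i).}
Let $x^*$ be a maximum point of $\Phi$, and let $x\in\T^d$. Since $\nabla p_\delta\in L^2(0,T;C^1)$, we can solve
\[
\dot y_\delta=-\nabla p_\delta(t,y_\delta)\quad\text{on }[T/2,T],\qquad y_\delta(T)=x^* .
\]
This part of the path requires no effort. On $[0,T/2]$, let $y_\delta$ be a shortest segment from $x$ to $y_\delta(T/2)$, run at constant speed. Apply Lemma~\ref{lem:dev} to $\mu_t=\omega_\delta(\cdot-y_\delta(t))$ and $w=\dot y_\delta$. With Jensen's inequality and \eqref{univ}, we obtain
\begin{equation}\label{cheap}
\frac12\int_0^{T}|\dot y_\delta+\nabla p_\delta(t,y_\delta)|^2dt\le\frac d{4T}+\sup_{\T^d}p(T/2,\cdot)\le\frac d{2T}.
\end{equation}
Thus $V_\delta(x)\ge\max\Phi-d/(2T)$ for every $x$. Comparison with \eqref{payoff} proves (i).

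\emph{Part (ii).}
Let $(n,v,p)$ be a strong equilibrium. We first check that it is an equilibrium. Represent any competing flow by a measure on curves, using (T3). Its density is bounded, so along almost every curve, and for a.e.\ $t$, the point $\gamma(t)$ is a Lebesgue point of $\nabla p(t,\cdot)$. At such points $\nabla p\in K$. Almost every curve therefore earns at most $V(\gamma(0))$, and the competitor earns at most $\int Vn_0\le\U_p(n,v)$.

Now take the paths $y_\delta$ from part (i), and put $b_\delta(t)=\nabla p_\delta(t,y_\delta(t))$. Since $\nabla p\in L^2(0,T;L^\infty)$, the functions $b_\delta$ and $\dot y_\delta$ are bounded in $L^2(0,T)$. Along a subsequence, $y_\delta\to y$ uniformly, $\dot y_\delta\rightharpoonup\dot y$ and $b_\delta\rightharpoonup b$. For fixed $r>0$ and small $\delta$, we have $b_\delta(t)\in K_r(t,y(t))$ a.e. This condition is closed and convex in $L^2$, so it holds for $b$. Hence $b(t)\in K(t,y(t))$ a.e. (The same argument shows that $V$ is upper semicontinuous, hence measurable.)

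The control $\alpha=\dot y+b$ steers $x$ to $x^*$, and by \eqref{cheap} it costs at most $d/(2T)$. Therefore $V\ge\max\Phi-d/(2T)$ everywhere. With \eqref{payoff}, this gives
\[
M\Big(\max\Phi-\frac d{2T}\Big)\le\int Vn_0\le\U_p(n,v)\le M\Big(\ell+\frac d{2T}\Big),
\]
which contradicts the assumption on $T$.

\emph{Part (iii).}
Let $\varphi$ be Lipschitz and $\nabla p$ continuous. The space-time mollifications $\varphi_\delta$ satisfy
\[
\partial_t\varphi_\delta+\tfrac12|\nabla\varphi_\delta|^2-\nabla\varphi_\delta\cdot\nabla p\le o(1)
\]
uniformly on $[\delta,T-\delta]\times\T^d$. Along any trajectory $\dot y=\alpha-\nabla p$, the derivative of $\varphi_\delta$ is thus at most $\frac12|\alpha|^2+o(1)$. It follows that $\varphi(0)\ge V$. By Lemma~\ref{lem:dual}, the solution would be a strong equilibrium, which (ii) excludes. \qed

\section{Including active motion}\label{sec:noise}

\subsection{Proof of Theorem~\ref{thm:noise} -- compactness and monotonicity}

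By Lemma~\ref{lem:dual} and \eqref{orth},
\[
\A(n^\nu,v^\nu)+\frac12\iint|\nabla p^\nu|^2=\int\Phi n^\nu_T-\int\varphi^\nu(0)n_0\le M\osc\Phi .
\]
For a.e.\ $t$, the pressure vanishes on a set of measure at least $1-M$. Hence $p^\nu$ is bounded in $L^2(0,T;H^1)$. The densities are bounded in $L^\infty$ and in $H^1(0,T;H^{-2})$. This gives the stated convergences along a subsequence, with $n^\nu_t\rightharpoonup n_t$ for every $t$. By (T2), the limit $(n,v)$ is a flow with $\A(n,v)\le\liminf\A(n^\nu,v^\nu)$. The relation $\iint p^\nu(1-n^\nu)=0$ passes to the limit by $H^1$--$H^{-1}$ duality. So $(n,v,p)$ is admissible.

Apply Proposition~\ref{prop:dec} to $(n,v)$. We also allow $\eps=0$, with $(\mu,w)=(n,v)$. The proof of \eqref{cross} used only admissibility, so \eqref{cross} remains valid. Define
\[
\mu^\nu_t=e^{\nu t\Delta}\mu_t,\qquad \mu^\nu_tw^\nu_t=e^{\nu t\Delta}(\mu_tw_t).
\]
This is a $\nu$-flow starting from $n_0$, and $\A(\mu^\nu,w^\nu)\le\A(\mu,w)$ by convexity. As $\nu\to0$, we have $\mu^\nu w^\nu\to\mu w$ strongly in $L^2$, $\mu^\nu_T\to n_T$ in $L^1$, and $\mu^\nu\le1-\eps\zeta+o(1)$ uniformly.

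By Lemma~\ref{lem:dual}, $\U_{p^\nu}(\mu^\nu,w^\nu)\le\U_{p^\nu}(n^\nu,v^\nu)$. Using \eqref{orth}, we rewrite this as
\[
\A(n^\nu,v^\nu)+\frac12\iint(1-\mu^\nu)|\nabla p^\nu|^2\le\A(\mu^\nu,w^\nu)+\iint\mu^\nu w^\nu\cdot\nabla p^\nu+\int\Phi\,(n_T^\nu-\mu_T^\nu).
\]
Passing to the limit and using \eqref{cross}, we obtain
\[
\limsup_{\nu\to0}\A(n^\nu,v^\nu)+\frac\eps2\int\zeta\,d\mathfrak m\le\A(\mu,w)-\eps\iint p\,\partial_t\zeta .
\]
The choice $\eps=0$ proves the convergence of the actions. For $\eps>0$, we use \eqref{dec}, divide by $\eps$ and let $\eps\to0$. This gives the first inequality in \eqref{monom}, and the second follows from weak lower semicontinuity. Parts (i) and (ii) of Corollary~\ref{cor:bounds} then hold, as noted in their proof.

\subsection{Proof of Theorem~\ref{thm:noise} -- the payoff}

It suffices to prove \eqref{paynu} along a subsequence of any given subsequence. With $\chi^\nu=\varphi^\nu-p^\nu$, the first equation of \eqref{MFG} becomes
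\begin{equation}\label{chi}
\partial_t\varphi^\nu+\nu\Delta\varphi^\nu+\tfrac12|\nabla\chi^\nu|^2=\tfrac12|\nabla p^\nu|^2 .
\end{equation}
Integrating \eqref{chi} bounds $\nabla\chi^\nu$, and hence $\nabla\varphi^\nu$, in $L^2$. By the Aubin--Lions--Simon lemma \cite{Sim}, we may assume that $\varphi^\nu(t)\to\varphi(t)$ in $L^2$ for a.e.\ $t$.

Put $\chi=\varphi-p$. From \eqref{chi} and \eqref{monom} we get $\partial_t\chi+\frac12|\nabla\chi|^2\le0$. Lemma~\ref{lem:HL}, applied to $-\chi$, and \eqref{univ} then give, for a.e.\ $s<t$,
\begin{equation}\label{oscphi}
\operatorname*{ess\,sup}_{\T^d}\varphi(t)\le\operatorname*{ess\,inf}_{\T^d}\varphi(s)+\frac d{8(t-s)}+\frac d{8(T-t)} .
\end{equation}

Let $F\in C^2(\R)$ be non-decreasing. Since $\varphi^\nu$ is bounded, mollification in $x$ justifies the chain rule for $G=F(\varphi^\nu)$. Lemma~\ref{lem:dual} yields
\begin{equation}\label{Fphi}
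\int F(\varphi^\nu(t))n_t^\nu-\int F(\varphi^\nu(s))n_s^\nu=\int_s^t\!\!\int n^\nu\Big(\frac12F'(\varphi^\nu)+\nu F''(\varphi^\nu)\Big)|\nabla\varphi^\nu|^2\ge-C_F\,\nu .
\end{equation}
Taking $t=T$ and $\nu\to0$, we find $\int F(\varphi(s))n_s\le\int F(\Phi)n_T$ for a.e.\ $s$. For $\lambda>\ell$, choose $F$ negative on $(-\infty,\lambda)$ and zero on $[\lambda,\infty)$. The right-hand side is negative by \eqref{level}. Hence $\operatorname{ess\,inf}\varphi(s)\le\ell$ for a.e.\ $s$.

Finally, we use \eqref{Fphi} with $F(r)=r$ on $[0,t]$, and let $s\to0$ in \eqref{oscphi}. For a.e.\ $t$,
\[
\limsup_{\nu\to0}\int\varphi^\nu(0)n_0\le\int\varphi(t)n_t\le M\Big(\ell+\frac d{8t}+\frac d{8(T-t)}\Big).
\]
Letting $t\to T/2$ proves \eqref{paynu}. \qed

\end{document}
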